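\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\gen}[1]{\langle #1 \rangle}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{Tight Chiral Polyhedra and Their Commutator Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cunningham determined the pairs $p,q$ for which some chiral polyhedron of type $\{p,q\}$ is \emph{tight},
that is, has only $2pq$ flags. We give a short, elementary proof of this theorem. One pair of affine
permutations supplies all of the required examples, and the necessary conditions are read off from the action of
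a rotation on the commutator subgroup.
\end{abstract}

\section{Introduction}

An \emph{abstract polyhedron} records which vertices, edges and faces of a polyhedral surface meet each other,
and forgets everything else. Its symmetry is measured by the action of its automorphisms on the \emph{flags},
the mutually incident triples of a vertex, an edge and a face. A \emph{regular} polyhedron has a single orbit of
flags. A \emph{chiral} polyhedron has all of the rotations that a regular one would have, but none of the reflections.
In either case there are numbers $p$ and $q$ such that each face has $p$ sides and each vertex lies on $q$ edges, and
$\{p,q\}$ is called the \emph{Schl\"afli symbol}, or \emph{type}, of the polyhedron.

How small can a polyhedron of a given type be? One face already provides $p$ vertices, each lying in $2q$ flags,
so there are at least $2pq$ flags. Polyhedra that attain this bound are called \emph{tight}
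\cite{smallest, equivelar}. The tight regular polyhedra were determined in \cite{tight2, tight3}, and Cunningham
\cite{tight-chiral} found all Schl\"afli symbols of tight chiral polyhedra. The proof in \cite{tight-chiral},
which is the only one we know of, constructs eight families of examples. It then classifies the \emph{atomic} chiral
polyhedra, which are the minimal ones under covering, and finishes with an induction on quotients. Along the way it
uses the classification of tight regular polyhedra, a computer census, and a calculation in GAP.
Atomic polyhedra were later used to study higher ranks in \cite{tight-polytopes}.

The proof given here uses none of these ingredients. The automorphism group of a tight chiral polyhedron is a product
of two cyclic groups, so its commutator subgroup $A$ is abelian by a theorem of It\^o \cite{ito}. We show that
chirality forces the square of a face rotation to act nontrivially on $A$, and then we ask how large a Sylow
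subgroup of $A$ must be for this to happen. The number $32$ in the answer, for instance, comes from the fact that
every odd square is $1$ modulo $8$. The idea of studying maps through It\^o's theorem is taken from the work of Conder,
Jajcay and Tucker on regular Cayley maps \cite{cjt, ct}. That setting is close to ours, since a face rotation of a
tight chiral polyhedron permutes all of the vertices in one cycle, but we do not need the classification results
of those papers. The only result that we quote without proof is the standard correspondence between chiral polyhedra
and groups.

Section 2 recalls this correspondence and proves two short facts about groups. Section 3 constructs the examples, and
Section 4 describes the commutator subgroup. The characterization of the Schl\"afli symbols,
Theorem~\ref{thm:main}, follows in Section 5, and Section 6 contains some closing remarks.

\section{Background}

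We refer to \cite{arp, chiral} for the general theory of abstract polytopes. Throughout, $p$ and $q$ are integers
that are at least $2$, maps are composed from right to left, and $[g,h] = ghg^{-1}h^{-1}$.

\subsection{Chiral polyhedra and tight pairs}

Two flags are \emph{adjacent} if they differ in exactly one element. Formally, a polyhedron is \emph{chiral} if its
automorphism group has two orbits on the flags and adjacent flags always lie in different orbits. The action on
flags is free, so a chiral polyhedron with automorphism group $\G$ has $2|\G|$ flags. The following is the rank $3$ case
of the description of these groups by Schulte and Weiss \cite[Section 3 and Theorem 1]{chiral}.

\begin{proposition}
\label{prop:sw}
A group $\G$ is the automorphism group of a chiral polyhedron of type $\{p,q\}$ if and only if it is generated by
elements $\s_1$ and $\s_2$, of orders $p$ and $q$, such that
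\begin{equation}
\label{eq:basic}
(\s_1\s_2)^2 = 1, \qquad \gen{\s_1} \cap \gen{\s_2} = \{1\},
\end{equation}
and no automorphism of $\G$ inverts both $\s_1$ and $\s_2$.
\end{proposition}

Suppose that $\G$ is generated by elements $\s_1$ and $\s_2$ of orders $p$ and $q$ that satisfy \eqref{eq:basic}.
The $pq$ products $\s_1^i\s_2^j$ with $0 \leq i < p$ and $0 \leq j < q$ are then distinct. If they exhaust $\G$, we call
$(\s_1,\s_2)$ a \emph{tight pair of type $\{p,q\}$}. The pair is \emph{reflexible} if some automorphism of $\G$
inverts both generators, and \emph{chiral} otherwise. By Proposition~\ref{prop:sw}, a tight chiral polyhedron of type
$\{p,q\}$ exists exactly when a chiral tight pair of that type does.

If $(\s_1,\s_2)$ is a tight pair of type $\{p,q\}$, then $(\s_2,\s_1)$ is a tight pair of type $\{q,p\}$, and one is
chiral exactly when the other is. We refer to this symmetry as \emph{duality}.

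\subsection{Two facts about groups}

The first fact is It\^o's theorem \cite{ito}, which we include together with its classical proof.

\begin{proposition}
\label{prop:ito}
If a group $G$ is the product $XY$ of two abelian subgroups, then its commutator subgroup $G'$ is abelian.
\end{proposition}

\begin{proof}
Let $x, x_1 \in X$ and $y, y_1 \in Y$. Since $G = XY = YX$, there are $x_2 \in X$ and $y_2 \in Y$ with
$y_1xy_1^{-1} \in x_2Y$ and $x_1yx_1^{-1} \in y_2X$. As $X$ and $Y$ are abelian,
\[ x_1[x',y]x_1^{-1} = [x',y_2] \quad \text{and} \quad y_1[x,y']y_1^{-1} = [x_2,y'] \]
for all $x' \in X$ and $y' \in Y$. So the commutators $[x,y]$ generate a normal subgroup, which must be $G'$.
Moreover, $x_1y_1$ and $y_1x_1$ both conjugate $[x,y]$ to $[x_2,y_2]$. Hence
$(y_1x_1)^{-1}x_1y_1 = [x_1^{-1},y_1^{-1}]$ commutes with $[x,y]$.
\end{proof}

Now let $B$ be a finite abelian group, written additively. An \emph{affine cycle} on $B$ with \emph{linear part}
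$w \in \operatorname{Aut}(B)$ is a permutation $z \mapsto wz + d$ of $B$ that has only one orbit. It induces an affine cycle
on the quotient of $B$ by any $w$-invariant subgroup.

\begin{lemma}
\label{lem:cycle}
Suppose that $B$ has an affine cycle $z \mapsto wz+d$.
\begin{enumerate}
\item If $w-1$ is surjective, then $B = 0$.
\item If $B$ is a $2$-group and $w$ is the square of an automorphism, then $B$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
In part (a), a solution of $(w-1)z = -d$ is a fixed point of the cycle, and so it is the only element of $B$.

In part (b), we may assume that $B \neq 0$. The cycle then has even length, so it is an odd permutation. Being a square,
$w$ is an even permutation. Therefore translation by $d$ is odd. This translation consists of $|B : \gen{d}|$
cycles of equal length, so the index $|B : \gen{d}|$ is odd. Thus $B = \gen{d}$.
\end{proof}

\section{A family of tight chiral polyhedra}

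As in \cite{tight-chiral}, we obtain examples by letting $\s_2$ act as a $q$-cycle on $\Z_q$. There the cycle is
$x \mapsto x+1$ and $\s_1$ is given by quadratic formulas. By choosing a different cycle, we can make both generators affine.
Part (c) of the next lemma is a special case of the Hull--Dobell criterion \cite{hd}.

\begin{lemma}
\label{lem:s}
Suppose either that $k$ is an odd prime and $k^2 \mid q$, or that $k = 8$ and $32 \mid q$. Let $s = 1 + q/k$.
Then the following hold in $\Z_q$.
\begin{enumerate}
\item $s^k = 1$.
\item $(s+1)(s^2-1) \neq 0$.
\item The map $x \mapsto sx+1$ is a $q$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h = q/k$. In $\Z_q$ we have $kh = 0$. We also have $h^2 = 0$ if $k$ is odd, and $2h^2 = h^3 = 0$ if $k = 8$. Hence
\[ s^k = 1 + kh + \binom{k}{2}h^2 = 1 \quad \text{and} \quad (s+1)(s^2-1) = h(h+2)^2 = 4h \neq 0. \]
The map in part (c) is therefore a permutation, and its $n$th power sends $0$ to
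\[ 1 + s + \cdots + s^{n-1} = n + \binom{n}{2}h + \binom{n}{3}h^2. \]
Suppose that this sum is $0$ in $\Z_q$, so that in particular $h \mid n$. If $k$ is odd, then $k$ divides $n$ and hence
$\binom{n}{2}$, and the sum equals $n$. If $k = 8$, then $4 \mid n$, so $\binom{n}{3}$ is even and the sum equals
$n\bigl(1 + (n-1)h/2\bigr)$. The second factor is a unit, because every prime divisor of $q$ divides $h/2$. In both cases
$q \mid n$, so the orbit of $0$ has length $q$.
\end{proof}

\begin{theorem}
\label{thm:family}
Let $q$, $k$ and $s$ be as in Lemma~\ref{lem:s}. Let $p = p_1p_2$ be even, where $p_1$ and $p_2$ are coprime,
$k \mid p_1$ and $p_1 \mid q$. If $q$ is odd, suppose also that $p_2 = 2$. Then the permutations
\begin{align*}
\s_1(x,y,z) &= (-s^{-1}x,\; y+1,\; z+1), \\
\s_2(x,y,z) &= (sx+1,\; y-1,\; -z)
\end{align*}
of $\Z_q \times \Z_{p_1} \times \Z_{p_2}$ form a chiral tight pair of type $\{p,q\}$.
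\end{theorem}

\begin{proof}
Since $p$ is even and $s^{p_1} = 1$, we have $(-s^{-1})^p = 1$, and the last two coordinates then show that $\s_1$ has
order $p$. The permutation $\s_2$ is a $q$-cycle on the first coordinate, and the hypotheses on $p_1$ and $p_2$ make
$\s_2^q$ trivial on the other two. So $\s_2$ has order $q$. Every power of $\s_1$ preserves the condition $x = 0$, whereas no
nontrivial element of $\gen{\s_2}$ does. Finally,
\[ \s_1\s_2(x,y,z) = (-x-s^{-1},\; y,\; 1-z) \]
defines an involution. Thus \eqref{eq:basic} holds.

Next we show that $\G = \gen{\s_1,\s_2}$ has order at most $pq$. Choose $j$ with $j \equiv -2 \pmod{p_1}$ and
$j \equiv 0 \pmod{p_2}$. One of the moduli is even, so $j$ is even, and thus $\s_1^{-j}(x,y,z) = (s^{-2}x, y+2, z)$.
It follows that $\tau = \s_2^2\s_1^{-j}$ is the translation
\[ \tau(x,y,z) = (x+s+1,\; y,\; z). \]
Both generators normalize $\gen{\tau}$, and $\s_2\tau\s_2^{-1} = \tau^s$. Since $s$ is odd when $q$ is even, the order of
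$\tau$ is at most $q/\gcd(2,q)$. So the subgroup $\gen{\s_1,\s_2^2} = \gen{\tau}\gen{\s_1}$ has order at most
$pq/\gcd(2,q)$. It is normal in $\G$, because $\s_2\s_1\s_2^{-1} = \s_1^{-1}\s_2^{-2}$, and its index divides $\gcd(2,q)$.
Hence $|\G| \leq pq$, and the pair is tight.

Now suppose that an automorphism $\varphi$ inverts $\s_1$ and $\s_2$. Then
$\varphi(\tau) = \s_2^{-2}\s_1^{j} = \s_2^{-2}\tau^{-1}\s_2^2$ is a generator of $\gen{\tau}$. Applying $\varphi$ to the relation
$\s_2\tau\s_2^{-1} = \tau^s$ therefore gives $\s_2^{-1}\tau\s_2 = \tau^s$. Together these relations yield $\tau^{s^2} = \tau$,
which contradicts Lemma~\ref{lem:s}(b).
\end{proof}

\begin{corollary}
\label{cor:existence}
Tight chiral polyhedra of types $\{p,q\}$ and $\{q,p\}$ exist in each of the following cases.
\begin{enumerate}
\item[\textup{(1)}] $q$ is odd, $p$ is even, $p \mid 2q$, and some odd prime $m$ satisfies $m \mid p$ and $m^2 \mid q$.
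\item[\textup{(2)}] Both $p$ and $q$ are even, and some odd prime $m$ satisfies $m \mid p$ and $m^2 \mid q$.
\item[\textup{(3)}] $8 \mid p$ and $32 \mid q$.
\end{enumerate}
\end{corollary}

\begin{proof}
By duality, it is enough to produce one of the two types. In case (1), apply Theorem~\ref{thm:family} with $k = m$,
$p_1 = p/2$ and $p_2 = 2$. In case (2) let $k = m$, and in case (3) let $m = 2$ and $k = 8$. If a higher power of $m$ divides
$p$ than divides $q$, then interchange $p$ and $q$; the hypothesis of the case still holds. Now apply
Theorem~\ref{thm:family}, taking $p_1$ to be the largest power of $m$ that divides $p$.
\end{proof}

\section{The commutator subgroup}

In this section and the next, $(\s_1,\s_2)$ is a tight pair of type $\{p,q\}$ that generates $\G$. We set
\[ A = \G', \qquad A_1 = A \cap \gen{\s_1}, \qquad A_2 = A \cap \gen{\s_2}. \]
By Proposition~\ref{prop:ito}, $A$ is abelian, and we write it additively when convenient. Each $g \in \G$ acts on
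$A$ by $z \mapsto gzg^{-1}$. These automorphisms commute with each other, since the action factors through $\G/A$.
We denote by $u$ the automorphism of $A$ induced by $\s_1$.

\subsection{The action of the generators}

We begin with a standard observation about metabelian groups.

\begin{proposition}
\label{prop:action}
The element $\s_2$ acts on $A$ as $-u^{-1}$. Consequently $(u-1)A_1 = 0$ and $(u+1)A_2 = 0$, and
$A_1$ and $A_2$ are normal in $\G$.
\end{proposition}

\begin{proof}
Let $t = \s_1\s_2$. Since $\G = \gen{t,\s_1}$, the conjugates of $c = [t,\s_1]$ generate $A$. From $t^2 = 1$ we get
$tct^{-1} = c^{-1}$. The action of $t$ on $A$ commutes with that of every element of $\G$, so $t$ also inverts every conjugate of $c$.
Thus $t$ acts as $-1$, and $\s_2 = \s_1^{-1}t$ acts as $-u^{-1}$. The rest follows because $\s_i$ centralizes $A_i$.
\end{proof}

In particular, duality replaces $u$ by $-u^{-1}$ and interchanges $A_1$ and $A_2$.

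\begin{proposition}
\label{prop:index}
\leavevmode
\begin{enumerate}
\item $A\gen{\s_1} = \gen{\s_1}\gen{\s_2^2}$. Moreover, if $q$ is odd, then $|A| = q$.
\item The group $A/A_1$ has order $q/\gcd(2,q)$, and it has an affine cycle with linear part $u^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K = A\gen{\s_1}$, and identify $A/A_1$ with the set of left cosets of $\gen{\s_1}$ in $K$ by
$z + A_1 \mapsto z\gen{\s_1}$. If $g \in K$, say $g \in d\gen{\s_1}$ with $d \in A$, then
$gz\gen{\s_1} = (gzg^{-1})d\gen{\s_1}$. So $g$ acts on these cosets as an affine map, whose linear part is conjugation by $g$.
Once part (a) is known, $\gen{\s_2^2}$ permutes the cosets regularly, and part (b) follows.

To prove part (a), note that $K$ is normal and that $\G/K$ is generated by the image of $\s_2$, which is also the image
of $\s_1\s_2$. So $K$ has index $1$ or $2$, and it contains $\gen{\s_1}\gen{\s_2^2}$. If the index is $2$, then $q$ is even, and
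both sets have $pq/2$ elements.

Suppose instead that $K = \G$. It suffices to show that $|A| = q$ and that $q$ is odd. The subgroup $(u-1)A$ is normal
in $\G$. Modulo this subgroup, $\s_1$ commutes with $A$, so the quotient of $\G = A\gen{\s_1}$ is abelian. Hence $(u-1)A = A$.
Then $u-1$ is also injective, so $A_1 = 0$ and $|A| = q$. Now $\s_2$ acts on the cosets as an affine cycle of $A$ with linear part
$-u^{-1}$. The induced cycle on $A/2A$ has linear part $u^{-1}$, and $u^{-1} - 1 = -u^{-1}(u-1)$ is surjective.
Lemma~\ref{lem:cycle}(a) gives $A = 2A$, and so $q = |A|$ is odd.
\end{proof}

The next statement was proved in \cite{tight2} for reflexible pairs and in \cite{tight-chiral} for chiral ones.

\begin{corollary}
\label{cor:odd}
If $q$ is odd, then $p$ is even and divides $2q$.
\end{corollary}

\begin{proof}
By \eqref{eq:basic}, $\s_1\s_2$ has order exactly $2$, so $|\G| = pq$ is even and hence $p$ is even.
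By Proposition~\ref{prop:index} and its dual, $p/2 = |A/A_2|$ divides $|A| = q$.
\end{proof}

\subsection{A criterion for reflexibility}

We test for reflexibility in the usual way, by mixing a group with its mirror image (see \cite{chirality}).

\begin{proposition}
\label{prop:reflexible}
If $u^2 = 1$, then the pair $(\s_1,\s_2)$ is reflexible.
\end{proposition}

\begin{proof}
The hypothesis says that $H = A\gen{\s_1^2}$ is abelian. It is normal because it contains $A$. Since $\G/A$ is abelian and
$(\s_1\s_2)^2 = 1$, we have $\s_1^2\s_2^2 \in A$, and so $H = A\gen{\s_2^2}$ as well. By Proposition~\ref{prop:index}(a) and its
dual, $H$ lies in both $\gen{\s_1}\gen{\s_2^2}$ and $\gen{\s_1^2}\gen{\s_2}$. Each element of $\G$ factors uniquely in
$\gen{\s_1}\gen{\s_2}$, and therefore $H = \gen{\s_1^2}\gen{\s_2^2}$.

Let $\Delta$ be the subgroup of $\G \times \G$ generated by $\alpha_1 = (\s_1,\s_1^{-1})$ and $\alpha_2 = (\s_2,\s_2^{-1})$.
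Because $H$ is abelian,
\[ N = \{(g,g^{-1}) : g \in H\} = \gen{\alpha_1^2}\gen{\alpha_2^2} \]
is a subgroup of $\Delta$. It is normal, since $\s_i^2 \in H$ implies that $\s_i$ and $\s_i^{-1}$ act on $H$ in the same way.
We have $(\alpha_1\alpha_2)^2 = 1$, so the images of $\alpha_1$, $\alpha_2$ and $\alpha_1\alpha_2$ in $\Delta/N$ all square to $1$.
Thus $\Delta/N$ is abelian, and
\[ \Delta = \gen{\alpha_1}N\gen{\alpha_2} = \gen{\alpha_1}\gen{\alpha_2} \]
has at most $pq$ elements. The two coordinate projections of $\Delta$ onto $\G$ are therefore isomorphisms. The inverse of the
first, followed by the second, is an automorphism of $\G$ that inverts $\s_1$ and $\s_2$.
\end{proof}

\section{Schl\"afli symbols of tight chiral polyhedra}

It remains to see what the condition $u^2 \neq 1$ says about $p$ and $q$.

\begin{theorem}
\label{thm:necessary}
Suppose that the tight pair $(\s_1,\s_2)$ is chiral. Then, up to duality, either some odd prime $m$ satisfies
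$m \mid p$ and $m^2 \mid q$, or else $8 \mid p$ and $32 \mid q$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reflexible}, there is a prime $m$ such that $u^2 \neq 1$ on the Sylow $m$-subgroup $S$ of $A$.
Let $S_i = S \cap A_i$ and $B_i = S/S_i$. Since $S_1 \cap S_2 = 0$, the group $S$ embeds in $B_1 \times B_2$. So, passing to the
dual if necessary, we may assume that $u^2 \neq 1$ on $B_1$.

We can identify $B_i$ with the quotient of $A/A_i$ by its subgroup of elements of order prime to $m$. By
Proposition~\ref{prop:index}(b) and its dual,
\[ |B_1| \text{ divides } \frac{q}{\gcd(2,q)}, \qquad |B_2| \text{ divides } \frac{p}{\gcd(2,p)}, \]
and $B_1$ has an affine cycle with linear part $u^{-2}$.

If $|B_2| \leq 2$, then $u$ acts trivially on $B_2$. In that case $(u-1)S \subseteq S_2$, and Proposition~\ref{prop:action} gives
$(u+1)(u-1)S = 0$, contrary to the choice of $S$. Hence $|B_2| > 2$. It follows that $m \mid p$ if $m$ is odd, and that $8 \mid p$ if
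$m = 2$.

Now consider $B_1$, which is nontrivial. If it had order $m$, then the nonzero endomorphism $u^{-2}-1$ would be surjective,
contradicting Lemma~\ref{lem:cycle}(a). So $m^2 \mid q$, which settles the case where $m$ is odd.
If $m = 2$, then $B_1$ is cyclic by Lemma~\ref{lem:cycle}(b), and $u$ acts on it as multiplication by an odd integer.
Every odd square is $1$ modulo $8$, while $u^2 \neq 1$ on $B_1$. So $16$ divides $|B_1|$, and $32 \mid q$.
\end{proof}

We can now prove the main theorem of \cite{tight-chiral}. It is stated there with six conditions, namely the three below and
their duals.

\begin{theorem}
\label{thm:main}
A tight chiral polyhedron of type $\{p,q\}$ exists if and only if, after interchanging $p$ and $q$ if necessary, one of the
following holds.
\begin{enumerate}
\item[\textup{(1)}] $q$ is odd, $p$ is even, $p \mid 2q$, and some odd prime $m$ satisfies $m \mid p$ and $m^2 \mid q$.
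\item[\textup{(2)}] Both $p$ and $q$ are even, and some odd prime $m$ satisfies $m \mid p$ and $m^2 \mid q$.
\item[\textup{(3)}] $8 \mid p$ and $32 \mid q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Corollary~\ref{cor:existence}. Conversely, take a chiral tight pair of type $\{p,q\}$. By
Theorem~\ref{thm:necessary}, we may assume either that (3) holds or that some odd prime $m$ satisfies $m \mid p$ and $m^2 \mid q$.
Suppose the latter. If $p$ and $q$ are both even, then (2) holds. If $q$ is odd, then (1) holds by Corollary~\ref{cor:odd}.
If $p$ is odd, then the dual of Corollary~\ref{cor:odd} shows that $q$ is even and divides $2p$. In this case $m^2 \mid p$, and
(1) holds with $p$ and $q$ interchanged.
\end{proof}

\section{Conclusions and future directions}

The argument above finds the Schl\"afli symbols without classifying any polyhedra. In particular, it does not reproduce the
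presentations of the atomic chiral polyhedra in \cite{tight-chiral}, which are of independent use in higher ranks
\cite{tight-polytopes}.

A classification of all tight chiral polyhedra is proposed in \cite{tight-chiral}. Proposition~\ref{prop:index} suggests
approaching it one prime at a time, through the affine cycles on $A/A_1$ and $A/A_2$. It would also be interesting to know
whether the commutator subgroups of the rank $3$ sections can be used to shorten the proof in \cite{tight-polytopes} that tight
chiral $5$-polytopes do not exist.

\end{document}
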